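\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bb}{\mathfrak b}
\newcommand{\pp}{\mathfrak p}

\begin{document}

\title[The limits of McMillan's theorem]{Preserving functions on compact spaces
and the limits of McMillan's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function is \emph{preserving} if it maps compact sets to compact sets and
connected sets to connected sets. McMillan proved that preserving functions
between Hausdorff spaces are continuous if the domain is locally connected and
Fr\'echet. Our main result is that a preserving function from a locally connected,
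locally compact Hausdorff space into a Hausdorff space is continuous unless its
points of discontinuity include a non-empty compact subspace without Fr\'echet
points. Hence, if $2^{\bb}>2^\omega$ (for instance under CH or MA), McMillan's
theorem holds for all locally connected compact sequential spaces, and under PFA
countable tightness suffices. We also prove in ZFC that the local version of
McMillan's theorem is false, and that some countably infinite connected Hausdorff
space, which is not a $k$-space, has the property that every connectedness
preserving function from it into a $T_1$ space is continuous. These examples answer
a question of McMillan and two questions of Gerlits, Juh\'asz, Soukup and
Szentmikl\'ossy.
\end{abstract}
\maketitle

A function $f:X\to Y$ is called \emph{preserving} if $f(A)$ is compact for every
compact $A\subset X$ and connected for every connected $A\subset X$. Following
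Gerlits, Juh\'asz, Soukup and Szentmikl\'ossy \cite{GJSS}, we write $Pr(X,T_i)$ if
all preserving functions from $X$ into $T_i$ spaces are continuous. The central
theorem of the subject is due to McMillan \cite{McM}: $Pr(X,T_2)$ holds for every
locally connected Fr\'echet Hausdorff space $X$. We study three questions about how
far this theorem reaches.

The first concerns compact spaces. Problem 4.1 of \cite{GJSS} asks whether
$Pr(X,T_2)$ holds for locally connected spaces that are sequential, compact, or
both; in 2018 Juh\'asz and van Mill \cite{JvM} recorded it as unsolved. For spaces
with both properties, the best result we know of is \cite[Theorem 4.9]{GJSS}. It
gives a positive answer if $2^{\pp}>2^\omega$ and $X$ has no cellular family of size
$\pp$, so under CH it covers just the ccc spaces. We prove a ZFC theorem on the
discontinuities of preserving functions on arbitrary locally connected, locally
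compact spaces. It gives a positive answer for \emph{all} compact sequential spaces,
under the weaker hypothesis $2^{\bb}>2^\omega$. We have not been able to remove this
hypothesis altogether.

The second question, Problem 1.10 of \cite{GJSS}, is whether McMillan's theorem can
be localized: must a preserving function into a Tychonoff space be continuous at a
point at which its domain is locally connected and Fr\'echet? The answer is yes if
the point has countable character \cite{Wh}, and also if it is an $(\alpha_4)$ point
or has character at most $2^\omega$ \cite[Theorems 1.12, 1.13]{GJSS}. We show that in
general it is no.

The third question goes back to McMillan, see \cite[Remark 3.14]{GJSS}: does
$Pr(X,T_2)$ force $X$ to be a $k$-space? We give a Hausdorff counterexample that
even satisfies $Pr(X,T_1)$. It also settles the question in \cite[\S5]{GJSS} whether
Hausdorff spaces with $Pr(X,T_1)$ must be discrete.

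The three questions are treated in \S1, \S2 and \S3, which can be read
independently, except that Lemma \ref{basic}(b) is used again in \S3. For general
terminology we refer to \cite{Eng} and \cite{Juh}, and for the cardinals
$\pp\le\bb$ to \cite{vD}. A point $x$ is a \emph{Fr\'echet point} of a space if every
set that has $x$ in its closure contains a sequence converging to $x$.

\section{The compact case}

We start by recalling two elementary facts, \cite[Lemmas 1.3 and 1.4]{GJSS}.

\begin{lemma}\label{basic}
Let $f:X\to Y$ be a function.
\begin{enumerate}[(a)]
\item Suppose that $f$ preserves compactness, $Y$ is $T_2$ and $M\subset X$ has
compact closure. Then every accumulation point of $f(M)$ is the image of an
accumulation point of $M$.
\item Suppose that $f$ preserves connectedness and $Y$ is $T_1$. Then
$f(\overline C)\subset\overline{f(C)}$ for every connected $C\subset X$.
\end{enumerate}
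\end{lemma}

For a compactness preserving function between $T_2$ spaces, (a) has the following
consequence:
\begin{equation}\label{seq}
\text{if $x_n\to x$, $f(x_n)\to t$ and $f(x_n)\ne t$ for all $n$, then $f(x)=t$.}
\end{equation}

\begin{definition}
For $f:X\to[0,1]$ and $x\in X$ we put
$$J(x)=\bigcap\{\overline{f(U)}:U\text{ is a neighbourhood of }x\}.$$
\end{definition}

A similar cluster set is used in \cite{BBBG}. Since $[0,1]$ is compact, $f$ is
continuous at $x$ exactly when $J(x)=\{f(x)\}$. If $X$ is locally connected and $f$
preserves connectedness, then only connected $U$ need be considered, and for them
$f(U)$ is an interval. So in this case $J(x)$ is a closed interval containing
$f(x)$, and each of its interior points is a value of $f$ on every neighbourhood of
$x$.

The key to this section is that the roles of ``value'' and ``cluster value'' can be
exchanged by moving to a nearby point.

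\begin{lemma}\label{exchange}
Let $X$ be a locally connected, locally compact $T_2$ space and let $f:X\to[0,1]$ be
preserving. If $t\in J(x)$ and $t\ne f(x)$, then every neighbourhood $U$ of $x$
contains a point $y$ such that $f(y)=t$ and $f(x)\in J(y)$.
\end{lemma}

\begin{proof}
We may assume that $U$ is compact and, replacing $f$ by $1-f$ if necessary, that
$t<s=f(x)$. Fix numbers
$$t<\dots<t_1<t_0<s_0<s_1<\dots<s$$
with $t_n\to t$ and $s_n\to s$. We choose points $z_n\in U$ with $f(z_n)=t_n$ by
recursion. Given $z_i$ for $i<n$, let $C_{i,n}$ be the component of $z_i$ in
$f^{-1}([0,s_n])$. By Lemma \ref{basic}(b), $x\notin\overline{C_{i,n}}$. As $t_n$ is
an interior point of $J(x)$, there is
$$z_n\in U-\bigcup_{i<n}\overline{C_{i,n}}\quad\text{with}\quad f(z_n)=t_n.$$

By Lemma \ref{basic}(a), the set $\{z_n:n<\omega\}$ has an accumulation point
$y\in U$ with $f(y)=t$. Suppose that $s\notin J(y)$. Then $y$ has a connected
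neighbourhood $W$ with $s\notin\overline{f(W)}$. The closed interval
$\overline{f(W)}$ contains $t$, so it is contained in $[0,s_k]$ for some $k$. There
are $n>i\ge k$ with $z_i,z_n\in W$. But then $z_n\in W\subset C_{i,n}$, contrary to
the choice of $z_n$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $f$ be a preserving function from a locally connected, locally compact $T_2$
space $X$ into a $T_2$ space. If $f$ is not continuous, then there is a non-empty
compact set $Q\subset X$ such that $f$ is discontinuous at every point of $Q$ and the
subspace $Q$ has no Fr\'echet point. If $X$ has countable tightness, then $Q$ can be
chosen to be separable.
\end{theorem}

\begin{proof}
Suppose that $f$ is discontinuous at $p$, and let $O$ be an open neighbourhood of $p$
with compact closure. The space $f(\overline O)$ is compact $T_2$, hence Tychonoff.
So there is a continuous $g:f(\overline O)\to[0,1]$ such that $g\circ f|O$ is
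discontinuous at $p$. This function is preserving, and its points of discontinuity
are points of discontinuity of $f$. Therefore we may assume that $f$ maps $X$ into
$[0,1]$.

The interval $J(p)$ is non-degenerate. Replacing $f$ by $1-f$ if necessary, we find
$c$ and $d$ with
$$\min J(p)<c<d<f(p).$$
Fix an open neighbourhood $G$ of $p$ with compact closure and put
\begin{align*}
P_0&=\{x\in G: f(x)<c\text{ and }\max J(x)>d\},\\
P_1&=\{x\in G: f(x)>d\text{ and }\min J(x)<c\}.
\end{align*}
Then $p\in P_1$, so $Q=\overline{P_0\cup P_1}$ is non-empty and compact. We claim
that for every $n\ge1$ both of the sets
$$A_n=\{x\in Q:c-1/n<f(x)<c\},\qquad B_n=\{x\in Q:d<f(x)<d+1/n\}$$
are dense in $Q$.

Let $x\in P_1$ and $\min J(x)<t<c$. By Lemma \ref{exchange}, every neighbourhood of
$x$ contains a point $y\in G$ with $f(y)=t$ and $f(x)\in J(y)$, and such a point
belongs to $P_0$. Thus $P_1\subset\overline{P_0\cap A_n}$. By symmetry,
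$P_0\subset\overline{P_1\cap B_n}$. So both $P_0$ and $P_1$ are dense in $Q$, and
the claim follows.

If $X$ has countable tightness, then a closing-off argument gives a non-empty
countable $S\subset Q$ such that all the sets $S\cap A_n$ and $S\cap B_n$ are dense
in $S$. In this case we replace $Q$ by $\overline S$, and the claim remains valid.

By the claim, $f$ is discontinuous at every point of $Q$, and $Q$ has no isolated
points. Suppose that $y$ is a Fr\'echet point of $Q$. Take a sequence $y_n\to y$ in
$Q-\{y\}$ and open sets $W_n\ni y_n$ with $y\notin\overline{W_n}$. Since
$y_n\in\overline{W_n\cap A_n}$, the point $y$ is in the closure of
$\bigcup_n(W_n\cap A_n)$. Hence some sequence from this union converges to $y$. Each
$W_n$ contains only finitely many of its terms, so their $f$-values tend to $c$, and
they are all smaller than $c$. By \eqref{seq}, $f(y)=c$. The same argument with the
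sets $B_n$ gives $f(y)=d$, a contradiction.
\end{proof}

To apply the theorem we use the \v Cech--Posp\'\i\v sil theorem \cite[3.16]{Juh}, as
is done in \cite[Theorem 4.8]{GJSS}: a non-empty compact $T_2$ space in which every
point has character at least $\kappa\ge\omega$ has cardinality at least $2^\kappa$.
Points of countable character are Fr\'echet points, so we obtain the following.

\begin{corollary}\label{zfc}
Let $X$ be a locally connected, locally compact $T_2$ space.
\begin{enumerate}[(a)]
\item If every non-empty compact subspace of $X$ has a Fr\'echet point, in particular
if each of them has a relative $G_\delta$ point, then $Pr(X,T_2)$ holds.
\item A preserving function from $X$ into a $T_2$ space is either continuous or has
at least $2^{\omega_1}$ points of discontinuity. So $|X|<2^{\omega_1}$ implies
$Pr(X,T_2)$. \qed
\end{enumerate}
\end{corollary}

The diagonalizations in the next lemma are folklore.

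\begin{lemma}\label{small}
A point $y$ is a Fr\'echet point of a space $Q$ if
\begin{enumerate}[(a)]
\item $Q$ has countable tightness and $\chi(y,Q)<\pp$, or
\item $Q$ is sequential and $\chi(y,Q)<\bb$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal U$ be a base of open neighbourhoods of $y$ of size $\chi(y,Q)$, and let
$y\in\overline A$. We may assume that $A\cap U$ is infinite for every
$U\in\mathcal U$ and that $y\notin A$, for otherwise a constant sequence from $A$
converges to $y$.

(a) We may also assume that $A$ is countable. An infinite pseudo-intersection of
$\{A\cap U:U\in\mathcal U\}$ then converges to $y$.

(b) The set $\overline A$ is obtained from $A$ by adding limits of sequences
transfinitely often. So there are a tree $T\subset\omega^{<\omega}$ without infinite
branches and points $x_\tau$ for $\tau\in T$ with the following properties:
$x_\emptyset=y$; if $\tau$ is terminal, then $x_\tau\in A$; otherwise
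$\tau^\frown k\in T$ for all $k$ and $x_{\tau^\frown k}\to x_\tau$.

For $U\in\mathcal U$ choose $g_U:T\to\omega$ such that, whenever $\tau$ is not
terminal and $x_\tau\in U$, we have $x_{\tau^\frown k}\in U$ for all
$k\ge g_U(\tau)$. As $|\mathcal U|<\bb$, there is $g:T\to\omega$ that dominates each
$g_U$ outside a finite subset of $T$. For each $n$, start from the node
$\langle n\rangle$ and keep passing from $\tau$ to $\tau^\frown g(\tau)$ until a
terminal node is reached. Let $a_n\in A$ be the point at that node.

Given $U\in\mathcal U$, for all large $n$ we have $x_{\langle n\rangle}\in U$, and
$g\ge g_U$ at all nodes extending $\langle n\rangle$. For such $n$ the path stays in
$U$, so $a_n\in U$. Hence $a_n\to y$.
\end{proof}

\begin{theorem}\label{sequential}
Let $X$ be a locally connected, locally compact $T_2$ space. Then $Pr(X,T_2)$ holds
in each of the following cases:
\begin{enumerate}[(a)]
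\item $X$ has countable tightness and $|X|<2^{\pp}$;
\item $X$ is sequential and $2^{\bb}>2^\omega$;
\item $X$ has countable tightness and PFA holds.
\end{enumerate}
\end{theorem}

\begin{proof}
If $Pr(X,T_2)$ fails, Theorem \ref{main} gives a non-empty separable compact
$Q\subset X$ without Fr\'echet points.

(a) By Lemma \ref{small}(a), every point of $Q$ has character at least $\pp$ in $Q$.
So $|Q|\ge2^{\pp}$, a contradiction.

(b) The space $Q$ is sequential, so in the same way Lemma \ref{small}(b) gives
$|Q|\ge2^{\bb}$. But a separable sequential $T_2$ space has at most $2^\omega$
points.

(c) Under PFA, compact $T_2$ spaces of countable tightness are sequential
\cite{Bal}, and $\bb=2^\omega$. So the proof of (b) applies to $Q$.
\end{proof}

Parts (a) and (b) remove the restriction on cellularity from Theorems 4.8 and 4.9 of
\cite{GJSS}. The hypothesis of (b) follows from $2^{\omega_1}>2^\omega$, from
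$2^{\pp}>2^\omega$, and from $\bb=2^\omega$. By Corollary \ref{zfc}(a), a positive
answer to the following problem, in which neither connectedness nor functions are
mentioned, would eliminate it.

\begin{problem}
Is it provable in ZFC that every non-empty compact sequential $T_2$ space has a
Fr\'echet point?
\end{problem}

\section{The local version of McMillan's theorem}

This section is devoted to the following negative solution of
\cite[Problem 1.10]{GJSS}.

\begin{theorem}\label{local}
There are a Tychonoff Fr\'echet space $X$, a point $p\in X$ and a preserving function
$f:X\to[0,1]$ such that $X$ is first countable at every point other than $p$, the
connected open neighbourhoods of $p$ form a base at $p$, and $f$ is not continuous at
$p$.
\end{theorem}

Here is the idea. Every point other than $p$ carries a queue of numbers, and $f$
reads the first entry. One can move towards $p$ only along certain arcs, and doing so
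deletes the first entry. To reach these arcs one has to pass continuum many ladders
placed in series, and the rungs of the ladder number $t$ put $t$ far back into the
queue. So a non-trivial connection uses every value $t$, although no value has to be
used soon. A single ladder is the textbook example of two points that lie in one
quasi-component but in different components.

Let $L$ be the lexicographically ordered square $[0,1]^2$. Let
$H=\{*\}\cup([0,1]\times\omega)$, where the pairs are isolated and the sets
$\{*\}\cup\{\langle s,m\rangle:m\ge k\}$ form a base at $*$. In $L\times H$ consider
the points
$$s^-=\langle\langle s,0\rangle,*\rangle\quad(0\le s\le1),\qquad
s^+=\langle\langle s,1\rangle,*\rangle\quad(0\le s<1),$$
whose set we denote by $D$, and the arcs
$$R(s,m)=(\{s\}\times[0,1])\times\{\langle s,m\rangle\}\qquad(0\le s\le1,\ m<\omega).$$
We call these arcs \emph{rungs}, and the rungs $R(1,m)$ are also called
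\emph{teeth}. A rung $R$ is parametrized by $[0,1]$ in the natural way, and $e(R)$
denotes its right end. Let $B$ be the union of $D$ and all the rungs, and put
$u=0^-$, $v=1^-$.

The space $B$ is Tychonoff and first countable, and the following properties are
immediate from the definition.
\begin{enumerate}[(B1)]
\item $D$ is compact, $u$ is isolated in $D$, and the rungs are clopen in $B$. As
$m\to\infty$, the left end of $R(s,m)$ tends to $s^-$ and, if $s<1$, its right end
tends to $s^+$.
\item For each $k$, every point of $D$ has a neighbourhood that misses all $R(s,m)$
with $m<k$.
\item Every point of $D-\{v\}$ has a neighbourhood that misses all teeth. For each
$\delta>0$, some neighbourhood of $v$ meets the teeth only in points with parameter
less than $\delta$.
\item The point $u$ has a base of open neighbourhoods consisting of $u$ and proper
initial segments of rungs $R(0,m)$. The letter $M$ will denote such a neighbourhood.
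\end{enumerate}

\begin{lemma}\label{ladder}
For any $k<\omega$, every continuous two-valued function $g$ on
$D\cup\bigcup\{R(s,m):s<1,\ m\ge k\}$ is constant on $D$.
\end{lemma}

\begin{proof}
Since $g$ is constant on rungs, (B1) gives $g(s^-)=g(s^+)$ for $s<1$. The map
$s^\pm\mapsto s$ from the compact space $D$ onto $[0,1]$ is continuous, hence
quotient. So $g|D$ factors through a continuous two-valued function on $[0,1]$.
\end{proof}

We now attach a copy of $B$, at its point $u$, to the right end of each rung, and
iterate. Formally, $Z$ is the subspace of $B^\omega$ consisting of all $z$ such that
$z_0\ne u$, $z_n=u$ for all large $n$, and $z_{n+1}=u$ unless $z_n$ is the right end
of a rung. It is Tychonoff and first countable. For a finite sequence of rungs
$w=\langle R_0,\dots,R_{n-1}\rangle$ and $x\in B$ we write
$$[w,x]=\langle e(R_0),\dots,e(R_{n-1}),x,u,u,\dots\rangle,$$
and $[w,A]=\{[w,x]:x\in A\}$. The map $x\mapsto[w,x]$ is an embedding, and
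$[wR,u]=[w,e(R)]$, where $wR$ is $w$ followed by $R$. Every point of $Z$ has a unique
representation $[w,x]$ with $x\ne u$. The sets $[w,R]$ will be called rungs or teeth
of $Z$, according to the type of $R$.

Let $x\ne u$ and let $N$ be an open neighbourhood of $x$ with $u\notin N$. The trace
on $Z$ of $R_0\times\dots\times R_{n-1}\times N\times M\times B\times B\times\cdots$
is
\begin{equation}\label{nbhd}
[w,N]\cup\bigcup\{[wR,M]:e(R)\in N\}.
\end{equation}
As $M$ contains no right ends, these sets form a base at $[w,x]$.

A \emph{queue} is a function $\sigma:\omega\to[0,1)$ with finitely many non-zero
values. We assign to each $w$ a queue $\sigma_w$ and a number $\eta_w\in(0,1]$,
starting with $\sigma_\emptyset\equiv0$ and $\eta_\emptyset=1$. Let $\ell_w$ be the
least $\ell\ge1$ such that $\sigma_w(n)=0$ for all $n\ge\ell$.
\begin{itemize}
\item If $R=R(s,m)$ with $s<1$, then $\sigma_{wR}(\ell_w+m)=s$, elsewhere
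$\sigma_{wR}$ agrees with $\sigma_w$, and $\eta_{wR}=\eta_w$.
\item If $R=R(1,m)$, then $\sigma_{wR}(n)=\sigma_w(n+1)$ for all $n$, and
$\eta_{wR}=\eta_w/(m+2)$.
\end{itemize}
Put $\sigma(z)=\sigma_w$ for $z\in[w,D-\{u\}]$ and $\sigma(z)=\sigma_{wR}$ for
$z\in[w,R]$. Then let
$$f(z)=\sigma(z)(0).$$

To add the point $p$ we map $Z$ into a metric space. Let $E$ be the Banach space
$c_0(\omega\times(0,1))$. For any $\sigma:\omega\to[0,1)$ define $a(\sigma)\in E$ by
letting its coordinate $\langle n,s\rangle$ be $2^{-n}$ if $\sigma(n)=s$, and $0$
otherwise. If $\sigma$ and $\sigma'$ agree below $n$, then
$\|a(\sigma)-a(\sigma')\|\le2^{-n}$. We write $a_w=a(\sigma_w)$ and define
$\lambda:Z\to E$ and $h:Z\to(0,1]$ as follows.
\begin{itemize}
\item On $[w,D-\{u\}]$ we have $\lambda=a_w$ and $h=\eta_w$.
\item On a rung $[w,R]$ that is not a tooth, $\lambda=a_{wR}$ and $h=\eta_w$.
\item On the first half of a tooth $[w,R]$ we have $\lambda=a_w$, while $h$ decreases
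linearly from $\eta_w$ to $\eta_{wR}$. On the second half $h=\eta_{wR}$, while
$\lambda$ moves linearly from $a_w$ to $a_{wR}$.
\end{itemize}
Note that $\lambda=a_w$ and $h=\eta_w$ at $[w,u]$ too, if $w\ne\emptyset$. By (B2)
and (B3), both functions are continuous on each $Z\cap[w,B]$. They are constant on
each set $[wR,M]$, because appending a rung $R(0,m)$ changes neither the queue nor
$\eta$. By \eqref{nbhd}, $\lambda$ and $h$ are therefore continuous on $Z$.

Finally, let $X=Z\cup\{p\}$ and $f(p)=0$. The subspace $Z$ is open in $X$, and a base
at $p$ is formed by the sets
$$V_\varphi=\{p\}\cup\{z\in Z:h(z)<\varphi(\lambda(z))\},$$
where $\varphi:E\to(0,1]$ is continuous. Let us call a sequence $\langle z_j\rangle$
in $Z$ \emph{descending} if $h(z_j)\to0$ and $\lambda(z_j)$ converges in $E$. Clearly
descending sequences converge to $p$. For example, for any $w$ the right ends of the
teeth $[w,R(1,m)]$ form a descending sequence.

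\begin{lemma}\label{frechet}
The space $X$ is Tychonoff. If $A\subset Z$ and $p\in\overline A$, then $A$ contains
a descending sequence. Consequently, $X$ is Fr\'echet.
\end{lemma}

\begin{proof}
The function $\min(1,h/(\varphi\circ\lambda))$, extended by $0$ at $p$, is continuous
and equals $1$ off $V_\varphi$. Each $z\in Z$ has a neighbourhood on which $h$ is
bounded away from $0$, and a continuous function on $Z$ vanishing outside this
neighbourhood extends continuously by $0$ at $p$. As $X$ is $T_1$, it is Tychonoff.

Suppose that a non-empty $A\subset Z$ contains no descending sequence. Then
$$\varphi(a)=\min\bigl(1,\inf\{\|a-\lambda(z)\|+h(z):z\in A\}\bigr)$$
is continuous and positive on $E$, and $\varphi(\lambda(z))\le h(z)$ for $z\in A$.
Thus $V_\varphi\cap A=\emptyset$.
\end{proof}

\begin{lemma}\label{finite}
If $\lambda(z_j)$ converges in $E$, then $\{\sigma(z_j)(n):j<\omega\}$ is finite for
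every $n$. Every compact subset of $X$ has finite image under $f$.
\end{lemma}

\begin{proof}
Suppose that $\sigma(z)(n)=s>0$. If $z$ is not on a tooth, then the coordinate
$\langle n,s\rangle$ of $\lambda(z)$ is $2^{-n}$. If $z$ is on a tooth $[w,R]$, then
$\lambda(z)$ is a convex combination of the non-negative vectors $a_{wR}$ and $a_w$,
and
$$a_{wR}(n,s)=2^{-n},\qquad a_w(n+1,s)=2^{-n-1}.$$
In both cases one of the coordinates $\langle n,s\rangle$, $\langle n+1,s\rangle$ of
$\lambda(z)$ is at least $2^{-n-2}$. For a convergent sequence in $E$ there are only
finitely many coordinates at which some term is that large. This proves the first
statement.

If a compact set had infinite image, it would contain an infinite $A\subset Z$ on
which $f$ is injective, and $A$ would have an accumulation point. If this point is in
$Z$ we use first countability, and if it is $p$ we use Lemma \ref{frechet}. Either
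way, $\lambda$ converges along some injective sequence from $A$. This contradicts the
first statement with $n=0$.
\end{proof}

\begin{lemma}\label{lc}
Every $V_\varphi$ contains a connected open neighbourhood of $p$.
\end{lemma}

\begin{proof}
Write $V=V_\varphi$. Let $U$ be obtained from $V$ by deleting each point $z$ of a
rung for which the segment from $z$ to the right end of that rung is not contained in
$V$. Only points of teeth are deleted, because $\lambda$ and $h$ are constant on the
other rungs.

Call $w$ \emph{low} if $\eta_w<\varphi(a_w)$; then $w\ne\emptyset$. For low $w$ we
have:
\begin{enumerate}[(i)]
\item $[w,D]\subset U$, and for some $k$ all the rungs $[w,R(s,m)]$ with $s<1$ and
$m\ge k$ lie in $U$;
\item all but finitely many of the teeth $[w,R(1,m)]$ lie in $U$.
\end{enumerate}
Here (i) follows from the continuity of $\varphi$ at $a_w$. For (ii), the first half
of each of these teeth lies in $V$. On the second half $h=\eta_w/(m+2)$, while
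$\lambda$ runs through a segment of $E$ that does not depend on $m$ and on which
$\varphi$ has a positive minimum.

We check that $U\cap Z$ is open. It suffices to find, for each point of $U\cap Z$, a
neighbourhood of the form \eqref{nbhd} that contains no deleted point. For a point of
a tooth this is possible because $U$ meets that tooth in a relatively open final
segment. For a point $[w,v]$ it follows from (ii) and (B2). All other points have
neighbourhoods that miss the teeth.

Next, $U$ is a neighbourhood of $p$. Otherwise Lemma \ref{frechet} gives a descending
sequence of points $z_j\in V-U$. Each $z_j$ is on a tooth, and further along this
tooth there is a point $y_j\notin V$. Then $h(y_j)\le h(z_j)$, and $\lambda(y_j)$ is
on the segment from $\lambda(z_j)$ to $a(\sigma(z_j))$. By Lemma \ref{finite} we may
pass to a subsequence along which $\sigma(z_j)(n)$ is eventually constant for each
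$n$, so that $a(\sigma(z_j))$ converges. Along a further subsequence $\lambda(y_j)$
converges. So some subsequence of $\langle y_j\rangle$ is descending, which is
impossible as $y_j\notin V$.

Finally, let $g:U\to\{0,1\}$ be continuous with $g(p)=0$, and let $w$ be low. By (i)
and Lemma \ref{ladder}, $g$ is constant on $[w,D]$. The teeth given by (ii) are
connected, their left ends converge to $[w,v]$, and their right ends converge to $p$.
Hence $g=0$ on $[w,D]$. Every point of $U\cap Z$ either belongs to $[w,D]$ for a low
$w$, or is joined to $[w,u]$, for a low $w$, by a segment of a rung contained in $U$.
Thus $g\equiv0$, and $U$ is connected.
\end{proof}

\begin{lemma}\label{darboux}
If $C\subset X$ is connected and $f$ is not constant on $C$, then
$f(C)\supset(0,1)$.
\end{lemma}

\begin{proof}
Suppose that $t\in(0,1)-f(C)$. We shall repeatedly use the following observation: if
$\Gamma$ is closed in $X$, $f$ is constant on $\Gamma$, and $C\cap\Gamma$ is open in
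$C$, then $C\cap\Gamma=\emptyset$.

For $w=\langle R_0,\dots,R_{n-1}\rangle$ with $n\ge1$, put
$$\Gamma_w=\{z\in Z: z_j\in R_j\text{ for }j<n,\text{ and $z_j$ is on no tooth for }
j\ge n\}.$$
This set contains the rung $[\langle R_0,\dots,R_{n-2}\rangle,R_{n-1}]$. It is closed
in $Z$, and $h\ge\eta_w$ on it, so it is closed in $X$. Appending a rung that is not
a tooth changes neither the entry number $0$ nor any non-zero entry of a queue. In
particular, $f$ has the constant value $\sigma_w(0)$ on $\Gamma_w$.

\emph{Step 1. If $\sigma_w(k)=t$ for some $k$, then $C\cap\Gamma_w=\emptyset$.} We
use induction on $k$, the case $k=0$ being clear. Let $k>0$. In \eqref{nbhd} we may,
for a point $x$ that is not on a tooth, choose $N$ so that it contains no right end
of a tooth; for $x$ on a rung we may choose $N$ inside this rung. It follows that
each point of $\Gamma_w$ has a neighbourhood covered by $\Gamma_w$ and by teeth
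$[w',T]$, where $w'$ is obtained from $w$ by appending zero or more rungs that are
not teeth. For such a tooth
$$\sigma_{w'T}(k-1)=\sigma_{w'}(k)=t,$$
so by the inductive hypothesis $C$ misses $\Gamma_{w'T}\supset[w',T]$. Hence
$C\cap\Gamma_w$ is open in $C$, and therefore empty.

\emph{Step 2. $C$ misses all rungs of $Z$.} By Step 1, $C$ misses every rung of the
form $[w',R(t,m)]$. The set
$$B^t=\{s^-:s\le t\}\cup\{s^+:s<t\}\cup\bigcup\{R(s,m):s<t,\ m<\omega\}$$
is closed in $B$ and contains every $M$. For $w$ of length $n\ge1$ let
$$\Gamma_w^t=\{z\in\Gamma_w:z_j\in B^t\text{ for all }j\ge n\},$$
a closed subset of $\Gamma_w$. Each point of $B^t$ has a neighbourhood in $B$ covered
by $B^t$ and proper initial segments of the rungs $R(t,m)$. So by \eqref{nbhd} each
point of $\Gamma_w^t$ has a neighbourhood covered by $\Gamma_w^t$ and rungs of the
form $[w',R(t,m)]$. Thus $C\cap\Gamma^t_w$ is open in $C$, and therefore empty. Every
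rung $[w',R]$ is contained in $\Gamma^t_{w'R}$, and this completes Step 2.

Now each set $[w,D-\{u\}]$ is compact, and $f$ is constant on it. By \eqref{nbhd} and
Step 2, its intersection with $C$ is open in $C$, hence empty. So $C\subset\{p\}$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By Lemmas \ref{frechet} and \ref{lc}, $X$ and $p$ are as required. By Lemmas
\ref{finite} and \ref{darboux}, $f$ is preserving. Let $0<s<1$ and
$w=\langle R(s,0)\rangle$, so that $\sigma_w(1)=s$. The right ends of the teeth
$[w,R(1,m)]$ converge to $p$, and $f$ has the value $s\ne f(p)$ at each of them.
\end{proof}

\section{The relation $Pr(X,T_1)$ and $k$-spaces}

A $T_3$ space with $Pr(X,T_1)$ is discrete \cite[Theorem 5.4]{GJSS}. For Hausdorff
spaces the situation is quite different.

\begin{theorem}\label{kirch}
There is a countably infinite connected Hausdorff space $X$ in which a set is closed
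whenever all its components are closed in $X$.
\end{theorem}

We refine the topology of Kirch \cite{Kir} on $\mathbb N=\{1,2,\dots\}$. Refining a
connected topology by a maximal filter of dense sets is a classical device, compare
\cite{And}. We restrict the dense sets that may be used, in order to retain many
small connected open sets.

\begin{proof}
Call $G(a,b)=\mathbb N\cap(a+b\mathbb Z)$ \emph{basic} if $b\ge1$ is square-free and
coprime to $a$. A non-empty intersection of two basic sets is basic, and distinct
points lie in disjoint basic sets with a large prime $b$. So the basic sets form a
base of a Hausdorff topology $\tau_0$.

Let $G=G(a,b)$ be basic. By the Chinese remainder theorem, there is an ultrafilter
$\mathcal U_G$ on $\mathbb N$ containing $G\cap c\mathbb N$ for every $c$ coprime to
$b$. We claim that
\begin{equation}\label{closure}
\operatorname{cl}_{\tau_0}G'\in\mathcal U_G\quad\text{for every basic }G'\subset G.
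\end{equation}
Indeed, $G'=G(a',bc)$, where $c$ is coprime to $b$ and $a'\equiv a\pmod b$. Let
$x\in G\cap c\mathbb N$ and let $G(x,d)$ be a basic neighbourhood of $x$. Then $d$ is
coprime to $c$, so $\gcd(d,bc)$ divides $b$, and hence divides $x-a'$. Therefore
$G(x,d)$ meets $G'$. This proves \eqref{closure}.

Call $S\subset\mathbb N$ \emph{large} if every basic set contains a basic $G$ with
$S\in\mathcal U_G$. The set $\mathbb N$ is large, supersets of large sets are large,
and large sets are $\tau_0$-dense. By Zorn's lemma there is a filter $\mathcal F$
that is maximal among the filters consisting of large sets. By maximality, if
$E\cap S$ is large for every $S\in\mathcal F$, then $E\in\mathcal F$.

Let $X$ be $\mathbb N$ with the topology whose base consists of the sets $G\cap S$,
where $G$ is basic and $S\in\mathcal F$. It is Hausdorff. From now on, topological
terms refer to $X$. As the members of $\mathcal F$ are $\tau_0$-dense, we have
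$\overline{G\cap S}=\operatorname{cl}_{\tau_0}G$. So \eqref{closure} shows that
$\overline O\in\mathcal U_G$ for every non-empty open $O\subset G$. We now establish
three facts.

(1) \emph{Any two non-empty open sets have intersecting closures; in particular, $X$
is connected.} Indeed, both closures belong to $\mathcal U_{\mathbb N}$.

(2) \emph{Every non-empty open set contains a non-empty connected open set.} Since
the members of $\mathcal F$ are large, it contains a set $G\cap S$ with
$S\in\mathcal F\cap\mathcal U_G$. If $O_1$ and $O_2$ are non-empty open subsets of
$G\cap S$, then $G\cap S\cap\overline{O_1}\cap\overline{O_2}$ belongs to
$\mathcal U_G$ and so is non-empty. Hence $G\cap S$ is connected.

(3) \emph{Every set $A$ with empty interior is closed.} It suffices to show that
$\mathbb N-A\in\mathcal F$. If this fails, then $S-A$ is not large for some
$S\in\mathcal F$. So there is a basic $G$ such that $S-A\notin\mathcal U_{G'}$ for
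all basic $G'\subset G$. Put
$$E=\mathbb N-(G\cap(S-A)).$$
Then $E\in\mathcal U_{G'}$ whenever the basic set $G'$ is contained in $G$ or is
disjoint from $G$. Every basic set contains a basic set of one of these two kinds.
Hence $E\cap S'$ is large for every $S'\in\mathcal F$, and so $E\in\mathcal F$. But
then $G\cap S\cap E$ is a non-empty open subset of $A$, a contradiction.

Now suppose that all components of a set $A$ are closed in $X$. By (1), at most one
of them has non-empty interior. Let $K$ be this component, or the empty set if there
is none. By (2), $A-K$ has empty interior, so it is closed by (3). Thus
$A=K\cup(A-K)$ is closed.
\end{proof}

\begin{corollary}
There is a countably infinite connected Hausdorff space $X$ such that every
connectedness preserving function from $X$ into a $T_1$ space is continuous, while
all compact subsets of $X$ are finite. In particular, $Pr(X,T_1)$ and $Pr(X,T_2)$
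hold, but $X$ is neither discrete nor a $k$-space.
\end{corollary}

\begin{proof}
Let $X$ be the space of Theorem \ref{kirch}. Suppose that $f:X\to Y$ preserves
connectedness, $Y$ is $T_1$ and $F\subset Y$ is closed. If $K$ is a component of
$f^{-1}(F)$, then $\overline K\subset f^{-1}(F)$ by Lemma \ref{basic}(b), so
$\overline K=K$. Hence $f^{-1}(F)$ is closed, and $f$ is continuous.

A compact subspace of $X$ is countable and regular, hence zero-dimensional. So the
components of each of its subsets are singletons, and each of its subsets is closed.
Therefore it is finite. A Hausdorff $k$-space whose compact subsets are finite is
discrete, so $X$ is not a $k$-space.
\end{proof}

The space just constructed is not regular, so the following form of McMillan's
question is not settled here.

\begin{problem}
Is every Tychonoff space $X$ with $Pr(X,T_2)$ a $k$-space?
\end{problem}

\begin{thebibliography}{99}

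\bibitem{And} D.~R. Anderson, \emph{On connected irresolvable Hausdorff spaces},
Proc. Amer. Math. Soc. \textbf{16} (1965), 463--466.

\bibitem{Bal} Z.~Balogh, \emph{On compact Hausdorff spaces of countable tightness},
Proc. Amer. Math. Soc. \textbf{105} (1989), 755--764.

\bibitem{BBBG} T.~Banakh, A.~Bartoszewicz, M.~Bienias and S.~G\l\c{a}b, \emph{The
continuity properties of compact-preserving functions}, arXiv:1208.2319.

\bibitem{vD} E.~K. van Douwen, \emph{The integers and topology}, Handbook of
Set-Theoretic Topology, North-Holland, Amsterdam, 1984, 111--167.

\bibitem{Eng} R.~Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.

\bibitem{GJSS} J.~Gerlits, I.~Juh\'asz, L.~Soukup and Z.~Szentmikl\'ossy,
\emph{Characterizing continuity by preserving compactness and connectedness},
Proceedings of the Ninth Prague Topological Symposium (Prague, 2001), Topology Atlas,
Toronto, 2002, 93--118; arXiv:math/0204125. Journal version: Topology Appl.
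\textbf{138} (2004), 21--44. Numbered references are to the proceedings version.

\bibitem{Juh} I.~Juh\'asz, \emph{Cardinal Functions in Topology---Ten Years Later},
Math. Centre Tracts 123, Amsterdam, 1980.

\bibitem{JvM} I.~Juh\'asz and J.~van Mill, \emph{On maps preserving connectedness
and/or compactness}, Comment. Math. Univ. Carolin. \textbf{59} (2018), 513--521.

\bibitem{Kir} A.~M. Kirch, \emph{A countable, connected, locally connected Hausdorff
space}, Amer. Math. Monthly \textbf{76} (1969), 169--171.

\bibitem{McM} E.~R. McMillan, \emph{On continuity conditions for functions}, Pacific
J. Math. \textbf{32} (1970), 479--494.

\bibitem{Wh} G.~T. Whyburn, \emph{Continuity of multifunctions}, Proc. Nat. Acad.
Sci. U.S.A. \textbf{54} (1965), 1494--1501.

\end{thebibliography}

\end{document}
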